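\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wL}{\widetilde L}
\newcommand{\wT}{\widetilde T}

\begin{document}

\title{On prime graphs of almost simple classical groups and their covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an almost simple group whose socle is a classical group over a field of order $q$, of dimension large enough in terms of $q$. Apart from two thin families of socles, we decide whether the finite groups with the same prime graph as $A$ are finite or infinite in number, and in the first case we find them all. This solves a problem of Cameron and Maslova for these groups $A$.
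\smallskip

\noindent
{\bf Keywords:} almost simple group, classical group, prime graph, minuscule weight, fixed-point-free action.
\smallskip

\noindent
{\bf MSC:} 20D06, 20D60, 20C20, 20C33.
\end{abstract}

\maketitle

\section{Introduction}

Problem 1 of Cameron and Maslova \cite{CM} asks how many finite groups, up to isomorphism, have the same prime graph as a given almost simple group $A$. Here the prime graph $\Gamma(G)$ of a finite group $G$ has the set $\pi(G)$ of prime divisors of $|G|$ as its vertex set, and distinct primes $r$, $s$ are adjacent if $G$ has an element of order $rs$. If the number in question is a finite number $k$, then $A$ is called $k$-recognizable, or almost recognizable. Otherwise $A$ is unrecognizable. Zavarnitsine \cite{Z10} completed the proof that $L_{16}(2)$ is $1$-recognizable, which gave the first such group with a connected graph. In unbounded dimension, the complete answers surveyed in \cite{CM} concern several series of simple symplectic and orthogonal groups over the fields of orders $3$ and $5$ (for exceptional groups, see \cite{MPS}). Our aim is to treat an arbitrary finite field and an arbitrary almost simple classical group over it, provided that the dimension is large.

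The problem is modelled on recognition by the set of element orders, which is now solved for all simple groups \cite{GSV}. In both problems the main source of unrecognizable groups is covers, that is, extensions of a nontrivial normal subgroup by the given group. For element orders, the study of covers of simple groups was finished by Grechkoseeva and Skresanov \cite{GS}: with few exceptions, a proper cover has a new element order. It need not have a new edge in its prime graph. For example, the natural module of $S_{2n}(2^m)$ gives none.

To describe all such modules in the defining characteristic, we use the method of \cite{GS}, which goes back to \cite{Z08}. Each factor in Steinberg's tensor product is replaced by a minuscule or trivial module, and the existence of a fixed vector becomes a congruence. In \cite{GS}, the element is adapted to the module so that the congruence can be solved. In our setting the elements are prescribed by the graph, and the method gives a criterion that can go either way. Sufficient conditions of this kind for linear and unitary groups were found earlier in \cite{Z11}.

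Throughout, $q=p^m$ with $p$ prime, $\varepsilon=\pm1$, and $L$ is one of the simple groups $L_n^\varepsilon(q)$, $O_{2n+1}(q)$, $S_{2n}(q)$, $O_{2n}^\varepsilon(q)$, where $L_n^+=L_n$ and $L_n^-=U_n$. We say that they have types A, B, C, D, respectively, and in type B we take $q$ odd. If $q$ is odd and $L$ is one of $O_{2n+1}(q)$, $S_{2n}(q)$, then $L^\circ$ denotes the other one. In all other cases $L^\circ=L$. We call $L$ \emph{special} if
\begin{itemize}
\item $L=U_n(q)$, $n$ is even and $(q^{n-1}+1)/(n,q+1)$ is a prime, or
\item $L=O_{2n}^-(q)$ and $(q^n+1)/(4,q^n+1)$ is a prime.
\end{itemize}
For large $n$, this can happen only if $n-1$ is a prime in the first case, and only if $n$ is a prime or a power of $2$ in the second.

The statement below uses two explicit arithmetic notions from Section 2. Condition $(*)$, stated before Lemma \ref{l:def}, is a finite system of incongruences. The set $\Sigma(X)$, defined before Lemma \ref{l:aut}, consists of the edges that a subgroup $X$ of $\Out L$ adds to $\Gamma(L)$.

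\begin{theorem}\label{t:1}
For every $q$ there is $n_0(q)$ with the following property. Suppose that $n\geqslant n_0(q)$, $L$ is not special, and $L\leqslant A\leqslant\Aut L$. Then $A$ is unrecognizable by prime graph if and only if one of the following holds:
\begin{enumerate}
\item some vertex of $\Gamma(A)$ is adjacent to all other vertices;
\item $L=L_n^\varepsilon(q)$ and $(q^n-\varepsilon)/(q-\varepsilon)$ is a prime;
\item $L$ has type {\rm B} or {\rm C}, and $q$ is even, or $(m,n)>1$, or $p$ divides $|A:L|$, or $(q^n+1)/2$ is a prime;
\item $L$ has type {\rm A} or {\rm D}, and the set of primes not adjacent to $p$ in $\Gamma(A)$ satisfies $(*)$.
\end{enumerate}
In all other cases, every finite group with prime graph $\Gamma(A)$ is almost simple with socle $L$ or $L^\circ$. The number of these groups equals the number of conjugacy classes of subgroups $X\leqslant\Out L$ with $\Sigma(X)=\Sigma(A/L)$, doubled if $L^\circ\neq L$.
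\end{theorem}

For simple groups, alternative (1) never occurs, and (4) can usually be excluded.

\begin{corollary}\label{c:1}
Let $n\geqslant n_0(q)$ and let $L$ be not special. Then $L$ is almost recognizable by prime graph in each of the following cases:
\begin{enumerate}
\item $L=L_n^\varepsilon(q)$, $n$ is odd, and $(q^n-\varepsilon)/(q-\varepsilon)$ is not a prime;
\item $L=L_n^\varepsilon(q)$, $n$ is even, $q$ is odd, and $(m,n)=1$;
\item $L=O_{2n}^\varepsilon(q)$, and either $n-1$ is not a power of $2$, or $qm$ is odd.
\end{enumerate}
\end{corollary}

The answer for $A$ may differ from that for $L$. For instance, if $n$ is large and odd and $n-1$ is not a power of $2$, then $O_{2n}^+(2)$ is $1$-recognizable, while its automorphism group is unrecognizable because of the natural module.

The next corollary covers special groups as well. It bears on Vasil'ev's Problem 16.26 in \cite{Kou}, and on recognition by order and prime graph \cite[Problem 2]{CM}, which was recently treated in \cite{Kov} for graphs with at least three components.

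\begin{corollary}\label{c:2}
Let $n\geqslant n_0(q)$ and let $G$ be a finite group with $\Gamma(G)=\Gamma(L)$. If $G$ is simple or $|G|=|L|$, then $G\simeq L$ or $G\simeq L^\circ$.
\end{corollary}

We do not estimate $n_0(q)$, and we do not prove that it can be chosen independently of $q$. For special $L$ the listed conditions still imply unrecognizability, but the converse remains open.

\section{Proof of the main result}

We assume that $n\geqslant 50$. A number is called \emph{bounded} if it is bounded in terms of $q$ alone. In particular, $|\Out L|$ is bounded. We write $L=\wL/Z$, where $\wL=\mathbf L^F$ is the group of fixed points of a Frobenius endomorphism of a simply connected simple algebraic group, and $Z=Z(\wL)$. We put $d=|Z|$ and denote the natural module by $V_0$. A \emph{fixed point} in a module always means a nonzero fixed vector.

For an integer $a$ and an odd prime $r$ not dividing $a$, let $e(r,a)$ be the order of $a$ modulo $r$. Let $R_i(a)$ be the set of odd primes $r$ with $e(r,a)=i$. The first part of the next lemma is due to Zsigmondy \cite{Zs}, and the second to Schinzel \cite{Sch}.

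\begin{lemma}\label{l:zs}
If $|a|\geqslant2$ and $i\geqslant7$, then $R_i(a)\neq\varnothing$. If $a\geqslant 2$, then there is $h$ such that $|R_i(a)|\geqslant2$ for all sufficiently large odd multiples $i$ of $h$.
\end{lemma}

Put $b=\varepsilon q$ in type A and $b=q$ otherwise. The nonempty sets $R_i(b)$ are called \emph{classes}. The \emph{level} $w(r)$ of an odd prime $r\neq p$ is $e(r,\varepsilon q)$ in type A and $e(r,q^2)$ otherwise, and we set $w(2)=w(p)=1$. A given level $w\geqslant7$ carries one class in type A. In the other types it carries two classes if $w$ is odd and one if $w$ is even. Accordingly, we put $\alpha=1$ in type A and $\alpha=3/2$ otherwise. Note that $w(r)<r$, and that primes of bounded level are bounded.

The following facts come from the order formulas and the adjacency criterion of Vasil'ev and Vdovin \cite{VV1,VV2}.

\begin{lemma}\label{l:adj}
Let $r$ and $s$ be distinct vertices of $\Gamma(L)$.
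\begin{enumerate}
\item All primes of level less than $n$ lie in $\pi(L)$. The greatest level in $\pi(L)$ is $n$, except that it is $n-1$ for $O_{2n}^+(q)$ with $n$ even.
\item If $w(r)+w(s)<n$, or $r$ and $s$ lie in one class, then they are adjacent.
\item If $w(r)+w(s)>n$ and neither level divides the other, or $r$ and $s$ lie in distinct classes of levels greater than $n/2$, then they are not adjacent.
\item Let $w(r)+w(s)=n$, with neither level dividing the other. In types {\rm B} and {\rm C}, $r$ and $s$ are adjacent. In $O_{2n}^\varepsilon(q)$, they are adjacent if and only if $(-1)^{e(r,q)+e(s,q)}=\varepsilon$.
\item The vertices not adjacent to $p$ are those of level $n$ in types {\rm B} and {\rm C}, and those of level $n-1$ or $n$ in types {\rm A} and {\rm D}.
\item No vertex is adjacent to all others, and $\Gamma(L)=\Gamma(L^\circ)$.
\end{enumerate}
\end{lemma}

Let $t(G)$ be the greatest size of a coclique in $\Gamma(G)$, and let $t(r,G)$ be the greatest size of a coclique containing $r$. The idea of reading the level of $r$ from $t(r,L)$ is taken from \cite{V15}.

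\begin{lemma}\label{l:t}
There is an absolute constant $c_0$ such that, for all $r\in\pi(L)$,
$$\bigl|t(r,L)-\alpha\min\{w(r),n/2\}\bigr|\leqslant c_0.$$
\end{lemma}

\begin{proof}
Let $w(r)\leqslant n/2$. The other members of a coclique containing $r$ lie in distinct classes of level at least $n-w(r)$, which gives the upper bound. For the lower bound, take a prime from each class whose level lies strictly between $n-w(r)$ and $n$ and is not divisible by $w(r)$. The last requirement removes at most one level.

Let $w(r)>n/2$. Then $r$ lies in a coclique that meets all classes in $\pi(L)$ of level greater than $n/2$. On the other hand, a coclique has at most one member of level less than $n/2$ and at most one member in each class.
\end{proof}

Let $r\in\pi(L)$ have level $w>n/2$. The Sylow $r$-subgroups of $L$ are cyclic, so all subgroups of order $r$ are conjugate. Put
$$x_r=(1,b,\dots,b^{w-1},0,\dots,0)\in\mathbb F_r^{\,n}.$$
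We write weights of $\mathbf L$ in the standard coordinates and denote the Weyl group by $W$. An element of order $r$ in $\wL$ is conjugate in $\mathbf L$ to an element of the standard maximal torus on which every weight $\nu$ takes the value $\theta^{(\nu,x_r)}$, for a suitable primitive $r$th root of unity $\theta$. Let $H_r\leqslant\mathbb F_r^\times$ be generated by $\varepsilon q$ in type A, and by $q$ and $-1$ otherwise. The nonzero coordinates of $x_r$ run over $H_r$ in type A, and over a transversal of $\{\pm1\}$ in $H_r$ otherwise.

Every element of $\Out L$ has the form $\delta\varphi^i\gamma^j$, where $\delta$ is diagonal, $\varphi$ is induced by the $p$th power map, and $\gamma$ is induced by the graph automorphism of $\mathbf L$ ($j=0$ in types B and C). Let $\Out_r$ consist of the elements for which
\begin{itemize}
\item $(-1)^jp^i\in H_r$, in type A;
\item $p^i\in H_r$, in types B and C, and in type D if $w(r)<n$;
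\item $p^i\in H_r$, and $p^i$ is a square in $H_r$ exactly when $j$ is even, in type D if $w(r)=n$.
\end{itemize}
For $X\leqslant\Out L$, let $\Sigma(X)$ be the set of pairs $\{t,r\}$ of nonadjacent vertices of $\Gamma(L)$ such that $w(r)>n/2$ and $t$ divides $|X\cap\Out_r|$. (The vertices not adjacent to $2$ in an arbitrary almost simple group are found in \cite{GKY}.)

\begin{lemma}\label{l:aut}
Let $n$ be large in terms of $q$ and let $L\leqslant A\leqslant\Aut L$. Then $\Gamma(A)$ is obtained from $\Gamma(L)$ by adding the edges in $\Sigma(A/L)$. In particular, the natural isomorphism $\Out L\simeq\Out L^\circ$ matches almost simple groups with equal prime graphs.
\end{lemma}

\begin{proof}
The prime divisors of $|\Out L|$ have bounded level, so $\pi(A)=\pi(L)$. A new edge joins such a prime $t$ to a prime $r$, and $w(r)>n/2$ by Lemma \ref{l:adj}(2). Let $g\in\wL$ have order $r$. Then $t$ and $r$ are adjacent in $\Gamma(A)$ if and only if $t$ divides $|C_A(gZ)|$. So it suffices to show that $\Out_r$ is the stabilizer of the conjugacy class of $g$.

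Since $C_{\mathbf L}(g)$ is connected, an element of $\wL$ conjugate to $g$ in $\mathbf L$ is conjugate to it in $\wL$. Hence $\delta$ fixes the class, and $\varphi^i\gamma^j$ fixes it if and only if $p^i\gamma^j(x_r)\in Wx_r$. Up to $W$, the map $\gamma$ changes the signs of all coordinates in type A and the sign of one coordinate in type D. This gives the first two conditions. If $w(r)=n$ in type D, then a generator of $H_r$ acts on the coordinates of $x_r$ as a permutation with an odd number of sign changes. This gives the third.
\end{proof}

We turn to modules. In the next lemma, the case of abelian $Q$ is the standard fact about Frobenius groups. The general case is the Hall--Higman--Shult theorem \cite[(36.2)]{Asch}.

\begin{lemma}\label{l:hh}
Let $v$ and $r$ be distinct primes, let $Q$ be a $v$-group, and let $y$ have order $r$. Suppose that $Q\rtimes\langle y\rangle$ acts on a vector space of positive characteristic other than $v$, and that $y$ has no fixed points. Then $[Q,y]$ acts trivially, unless $Q$ is a nonabelian $2$-group and $r$ is a Fermat prime.
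\end{lemma}

We shall use it as follows. Let $x\in L$ have prime order other than $p$, and suppose that a preimage of $x$ stabilizes a subspace $E$ of $V_0$ such that
\begin{equation}\label{e:E}
\parbox{0.85\textwidth}{either $L$ is linear and $0\neq E\neq V_0$, or $E$ is totally singular, $\dim E\geqslant3$, and the action on $E$ is not scalar.}
\end{equation}
Then $x$ normalizes but does not centralize an abelian $p$-subgroup of $L$. In the linear case this is the unipotent radical of the stabilizer of $E$. In the other cases it is the group of isometries $1+f$ with $f(V_0)\subseteq E$ and $f(E^\perp)=0$, which is a space of symmetric, alternating or hermitian forms on $E^*$. Hence $x$ has a fixed point in every nonzero $L$-module of positive characteristic other than $p$.

One class needs separate treatment. We denote it by $R^*$, and we write $\tau$ for the order of the centralizer in $L$ of an element whose order lies in $R^*$:
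$$
\begin{array}{l|l|l}
L & R^* & \tau\\ \hline
L_n(q);\ U_n(q),\ n\text{ odd} & R_n(\varepsilon q) & (q^n-\varepsilon)/((q-\varepsilon)d)\\
U_n(q),\ n\text{ even} & R_{n-1}(-q) & (q^{n-1}+1)/d\\
S_{2n}(q),\ O_{2n+1}(q),\ O_{2n}^-(q) & R_{2n}(q) & (q^n+1)/d\\
O_{2n}^+(q) & R_{2n-2}(q) & (q^{n-1}+1)(q+1)/d
\end{array}
$$

\begin{lemma}\label{l:par}
Let $x\in L$ have prime order $r$, where $w(r)>n/2$ and $r\notin R^*$. Then $x$ has a fixed point in every nonzero $L$-module of positive characteristic other than $p$.
\end{lemma}

\begin{proof}
Lift $x$ to an isometry or linear map of order $r$, and put $U=[V_0,x]$. If $L$ is linear or $x$ is reducible on $U$, then there is a subspace as in \eqref{e:E}. Otherwise, as $r\notin R^*$, the space $U^\perp$ contains a nonzero singular vector. So $x$ lies in the stabilizer of a singular point, and it does not centralize the unipotent radical of this stabilizer. If $p=2$, the radical is abelian in types C and D. In the unitary case $w(r)$ is odd, so $r$ is not a Fermat prime. Thus Lemma \ref{l:hh} applies.
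\end{proof}

The proof of the next lemma controls a Brauer character on the regular elements of a torus. For earlier results in this direction, see \cite{Zal}.

\begin{lemma}\label{l:cox}
Suppose that $\tau$ is not a prime, $r\in R^*$, and $s$ is a prime not dividing $p\tau$. Then an element of $L$ of order $r$ has a fixed point in every nonzero $L$-module of characteristic $s$.
\end{lemma}

\begin{proof}
Suppose that $g\in\wL$ has order $r$ and has no fixed points in an $L$-module $V\neq 0$. We may assume that $V$ is irreducible over an algebraically closed field. Then $V$ is faithful for $L$. Let $\beta$ be its Brauer character.

The group $\mathbf T=C_{\mathbf L}(g)$ is a maximal torus. Put $\wT=\mathbf T^F$, $T=\wT/Z$ and $N=N_{\wL}(\mathbf T)$, so that $|T|=\tau$. Let $\mathbf T^*\leqslant\mathbf L^*$ be the dual torus, and identify $\operatorname{Irr}\wT$ with $\mathbf T^{*F}$. For every prime in $R^*$, the group $\wT$ contains a Sylow subgroup of $\wL$, and every element of $\wT$ of order divisible by this prime has centralizer $\mathbf T$. The same is true in the dual group, since these primes do not divide the order of the fundamental group.

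By the theorem of Brou\'e and Michel \cite{BM}, there is a semisimple $s'$-element $z\in\mathbf L^{*F}$ such that the block of $\beta$ lies in the union of the Lusztig series $\mathcal E(\wL,zz')$, where $z'$ runs over the $s$-elements centralizing $z$. So on $s$-regular elements, $\beta$ is an integral combination of characters from these series. Also, by \cite[7.6]{DL},
\begin{equation}\label{e:dl}
\chi(y)=\sum_{\theta\in\operatorname{Irr}\wT}\langle\chi,R_{\mathbf T}^\theta\rangle\,\theta(y)
\end{equation}
for all $\chi\in\operatorname{Irr}\wL$ and all $y\in\wT$ with centralizer $\mathbf T$.

Suppose that $|z|$ is divisible by a prime in $R^*$. Then we may assume that every $zz'$ has centralizer $\mathbf T^*$. Each of the series consists of one character $\pm R_{\mathbf T}^\theta$, and all these characters agree on $s$-regular elements. Hence $\beta$ is the restriction of one of them, say $\chi$. Now $\chi(1)=|\wL:\wT|_{p'}>|\wT|^2$, while $|\chi(y)|\leqslant|\wT|^{1/2}$ for $1\neq y\in\langle g\rangle$. So the sum of $\chi$ over $\langle g\rangle$ is not zero, a contradiction. Thus $|z|$ is coprime to all primes in $R^*$.

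Write the Hall $s'$-subgroup of $\wT$ as $C\times D$, where $C$ is the Sylow $r$-subgroup. Let $\Theta$ be the set of characters of $C\times D$ that are conjugate to $z$ in $\mathbf L^{*F}$. They are trivial on $C$, so we regard them as characters of $D$. Any two of them are conjugate under $N$. Indeed, if $z_1,z_2\in\mathbf T^{*F}$ and $z_1^h=z_2$, then $\mathbf T^*$ and $(\mathbf T^*)^h$ are the centralizers of two Sylow $r$-subgroups of $C_{\mathbf L^*}(z_2)^F$, so $h$ can be chosen to normalize $\mathbf T^*$.

By \eqref{e:dl}, there are integers $c_\psi$ $(\psi\in\operatorname{Irr}D)$, equal to zero outside $\Theta$, such that the function $\beta-\sum c_\psi(1\times\psi)$ on $C\times D$ vanishes outside $D$. The multiplicity of $\xi\times\psi$ in such a function does not depend on $\xi\in\operatorname{Irr}C$. Since $g$ has no fixed points, no character $1\times\psi$ occurs in $V$. Therefore, for every $\xi\neq1$, the character $\xi\times\psi$ occurs in $V$ with multiplicity $-c_\psi$.

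It follows that no nontrivial character of $C$ is trivial on $g$, so $|C|=r$. It also follows that all characters of $D$ occurring in $V$ lie in $\Theta$. As $V$ is faithful for $L$, no prime of $R^*$ divides $|D|$. Since $\tau$ is not a prime, it has a prime divisor outside $R^*$.

Let $x\in T$ have prime order $t\neq r$. The characters of $D$ in $V$ are $N$-conjugate, which gives two restrictions:
\begin{itemize}
\item[(a)] if $N$ normalizes $\langle x\rangle$, then $x$ has no fixed points in $V$, since otherwise it acts trivially;
\item[(b)] $N$ does not centralize $x$, since otherwise $x$ acts as a scalar.
\end{itemize}
We now find an element $x$ that violates (a) or (b). Put $U=[V_0,g]$.

Let $L=O_{2n}^+(q)$. Then $U^\perp$ is an anisotropic plane, and $\Omega(U^\perp)$ is a nontrivial cyclic group normalized by $N$. Take $x$ of prime order in it. It fixes a singular vector of $U$ and acts nontrivially on the abelian unipotent radical of the stabilizer of this vector. By Lemma \ref{l:hh}, this contradicts (a). In all other cases $T$ is cyclic, so (a) applies to every $x$.

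Let $L$ be $S_{2n}(q)$, $O_{2n+1}(q)$ or $O_{2n}^-(q)$, and take $t\notin R^*$. If $t=2$, then $x$ has a fixed point because it is not scalar on $V$. If $t$ is odd, then $e(t,q)=2k$ with $n/k$ odd and greater than $1$. The space $U\simeq\mathbb F_{q^{2n}}$ is a unitary space of dimension $n/k$ over $\mathbb F_{q^{2k}}$, the original form being a trace of its form, and $x$ acts on it as a scalar not lying in $\mathbb F_q$. A maximal totally isotropic subspace of this unitary space has dimension $n-k$ over $\mathbb F_q$ and satisfies \eqref{e:E}. This contradicts (a).

Finally, let $L=L_n^\varepsilon(q)$ and $R^*=R_e(\varepsilon q)$. Suppose that $e$ is composite, and let $k$ be its greatest proper divisor. Then $k\geqslant7$, and we can take $t\in R_k(\varepsilon q)$. In the linear case, $x$ stabilizes the subspace $\mathbb F_{q^k}$ of $V_0=\mathbb F_{q^n}$. In the unitary case, we view $U$ as a unitary space of dimension $e/k$ over $\mathbb F_{q^{2k}}$ and argue as before. Again \eqref{e:E} contradicts (a).

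Suppose that $e$ is a prime, and take $t\notin R^*$. Then $t$ divides $q-\varepsilon$. If $e=n$, then $t=n$, and $t$ divides each of $d$ and $(q^n-\varepsilon)/(q-\varepsilon)$ exactly once. So $t$ does not divide $\tau$, which is absurd. Thus $L$ is unitary and $e=n-1$. Here $t$ divides $(q+1)/d$: if $t\neq e$, the $t$-parts of $q^e+1$ and $q+1$ are equal, and if $t=e$, then $t$ does not divide $d$. Hence $x$ is induced by a map that is scalar on $U$ and on $U^\perp$. This contradicts (b).
\end{proof}

Now we consider characteristic $p$. Let $\sigma$ be a set of vertices not adjacent to $p$ in $\Gamma(L)$. A nonzero $L$-module is called \emph{$\sigma$-free} if no element whose order lies in $\sigma$ has a fixed point in it. We say that $\sigma$ satisfies $(*)$ if there are weights $\mu_0,\dots,\mu_{m-1}$, each zero or minuscule, such that $\sum p^j\mu_j$ is trivial on $Z$ and
\begin{equation}\tag{$*$}
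\sum_{j=0}^{m-1}p^j(\nu_j,x_r)\not\equiv0\pmod r\qquad\text{for all } r\in\sigma\text{ and all }\nu_j\in W\mu_j.
\end{equation}
In type A, the orbit of a minuscule weight consists of all $(0,1)$-vectors with a given number of ones. In type D, it consists either of the vectors $\pm e_i$, or of the vectors $(\pm\frac12,\dots,\pm\frac12)$ with a given parity of the number of minus signs.

\begin{lemma}\label{l:def}
\begin{enumerate}
\item Suppose that $q$ is odd or $L$ has type {\rm A} or {\rm D}. Then $L$ has a $\sigma$-free module of characteristic $p$ if and only if $\sigma$ satisfies $(*)$.
\item If $q$ is odd, $L$ has type {\rm B} or {\rm C}, and $\sigma$ satisfies $(*)$, then $p\notin H_r$ for all $r\in\sigma$.
\item If $q$ is even, or $p\notin H_r$ for all $r\in\sigma$, then $S_{2n}(q)$ has a $\sigma$-free module of characteristic $p$.
\item In types {\rm B} and {\rm C}, we have $p\notin H_r$ for all $r$ of level $n$ if and only if $(m,n)>1$.
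\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $M(\lambda)$ for the irreducible $\mathbf L$-module with highest weight $\lambda$. Condition $(*)$ says precisely that $\bigotimes_j M(\mu_j)^{(p^j)}$ is a $\sigma$-free $L$-module.

Conversely, suppose that a $\sigma$-free module exists. We may take it irreducible over $\overline{\mathbb F}_p$. By Steinberg's theorems \cite[Theorems 41 and 43]{St}, it is the restriction of $\bigotimes_{j=0}^{m-1}M(\lambda_j)^{(p^j)}$ with $p$-restricted $\lambda_j$. By Premet's theorem \cite{Pr}, under our hypothesis $M(\lambda_j)$ has the same set of weights as the corresponding module in characteristic zero. So its weights include $W\mu_j$, where $\mu_j$ is the zero or minuscule weight congruent to $\lambda_j$ modulo the root lattice. Thus all the sums $\sum p^j\nu_j$ with $\nu_j\in W\mu_j$ are weights of our module. They are trivial on $Z$, and none of them is trivial on an element whose order lies in $\sigma$. This is $(*)$.

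(2) There is only one minuscule weight $\mu$, and it is nontrivial on $Z$. So the number of nonzero $\mu_j$ is even. The set $\{(\nu,x_r)\mid\nu\in W\mu\}$ is invariant under multiplication by $H_r$, and $-1\in H_r$. If $p\in H_r$, the nonzero terms in $(*)$ can therefore be chosen to cancel in pairs.

(3) On $V_0$, an element of order $r\in\sigma$ has the eigenvalues $\theta^h$ with $h\in H_r$. If $q$ is even, take $V_0$. If $q$ is odd, take $V_0\otimes V_0^{(p)}$. On this module $Z$ acts trivially, and the eigenvalues $\theta^{h+ph'}$ differ from $1$ because $p\notin H_r$.

(4) Here $|H_r|=2n$. Let $(m,n)=1$. Take $r\in R_n(p)$ if $n$ is odd, and $r\in R_{2n}(p)$ if $n$ is even. Then $p$ and $q$ generate the same subgroup of $\mathbb F_r^\times$, so $w(r)=n$ and $p\in H_r$. Conversely, if $w(r)=n$ and $p\in H_r$, then the image of $q=p^m$ generates the cyclic group $H_r/\{\pm1\}$ of order $n$. Hence $(m,n)=1$.
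\end{proof}

It remains to identify the nonabelian composition factor of a group with prime graph $\Gamma(A)$. We use the following theorem of Vasil'ev \cite{V05}.

\begin{lemma}\label{l:vas}
Let $G$ be a finite group with $t(G)\geqslant3$ and $t(2,G)\geqslant2$, and let $K$ be its solvable radical. Then $S\leqslant G/K\leqslant\Aut S$ for a nonabelian simple group $S$. Every coclique of size at least $3$ in $\Gamma(G)$ contains at most one prime dividing $|K|\cdot|G/K:S|$.
\end{lemma}

\begin{proposition}\label{p:id}
Let $n$ be large in terms of $q$, let $L\leqslant A\leqslant\Aut L$, and suppose that $t(2,A)\geqslant2$. Let $G$ be a finite group with $\Gamma(G)=\Gamma(A)$, and let $K$ be its solvable radical. Then $G/K$ is almost simple with socle $L$ or $L^\circ$, and the prime divisors of $|K|$ are bounded.
\end{proposition}

\begin{proof}
The graphs $\Gamma(G)$ and $\Gamma(L)$ differ only at the prime divisors of $|\Out L|$. So Lemma \ref{l:t} shows that $t(G)$ tends to infinity with $n$, and that
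\begin{equation}\label{e:bd}
\text{if $t(r,G)$ is bounded, then $r$ is bounded.}
\end{equation}
Let $S$ be as in Lemma \ref{l:vas}, and let $\Delta$ be the set of prime divisors of $|K|\cdot|G/K:S|$. The graphs $\Gamma(G)$ and $\Gamma(S)$ induce the same graph on the primes outside $\Delta$. By Lemma \ref{l:vas}, we have $t(G)\leqslant t(S)+1$ and
\begin{equation}\label{e:t}
t(r,G)\leqslant t(r,S)+1\quad\text{for all }r\in\pi(S).
\end{equation}
The numbers $t(S)$ are bounded for sporadic groups and for groups of Lie type of bounded rank \cite{VV1,VV2}. So $S$ is alternating or classical.

\smallskip
\emph{Step 1: $S$ is not alternating.}
As $i$ runs over the odd multiples of a fixed number, the levels of the classes $R_i(q)$ form an arithmetic progression. So by Lemma \ref{l:zs}, there are three classes with levels strictly between $n/2$ and $n$, each containing at least two primes. By Lemma \ref{l:vas}, at most one of them meets $\Delta$. Take distinct $r_1,r_2$ and distinct $s_1,s_2$ from two of these classes that avoid $\Delta$.

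In the alternating group of degree $l$, distinct odd primes are adjacent exactly when their sum is at most $l$. We would get $r_1+r_2\leqslant l$ and $s_1+s_2\leqslant l$, but $r_1+s_1>l$ and $r_2+s_2>l$. This is impossible.

Thus $S$ is a classical group with field parameter $u=v^k$, where $v$ is a prime. We write $n'$, $w'$, $\alpha'$ for its analogues of $n$, $w$, $\alpha$. Note that $n'$ tends to infinity with $n$.

\smallskip
\emph{Step 2: $u$ is bounded.}
Take $r\in R_{7k}(v)$. Then $w'(r)\leqslant14$ and $w'(v)=1$. By Lemma \ref{l:t}, \eqref{e:t} and \eqref{e:bd}, both $r$ and $v$ are bounded. Since $k<r$, the number $u$ is bounded, and so is $|\Out S|$.

\smallskip
\emph{Step 3: the primes in $\Delta$ are bounded.}
Let $s\in\pi(K)$ with $s\neq v$, and let $\rho$ be a coclique of $\Gamma(G)$ with $s\in\rho$ and $|\rho|\geqslant3$. Then $\rho\setminus\{s\}$ avoids $\Delta$ and is a coclique of $\Gamma(S)$. We claim that for every $r\in\rho\setminus\{s\}$, either $w'(r)\geqslant n'-1$ or $w'(r)$ is a power of $2$ (possibly $1$).

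Suppose not. Then $r$ is odd, $r\neq v$, and $r$ is not a Fermat prime. The stabilizer in $S$ of a (singular) point contains an element $x$ of order $r$, and $x$ does not centralize the unipotent radical $Q$ of this stabilizer.

Let $P$ be a Sylow $s$-subgroup of $K$. By the Frattini argument, $N_G(P)$ maps onto $G/K$. The preimage of $Q\langle x\rangle$ in $N_G(P)$ is solvable. Since $r$ does not divide $|K|$, its Hall $\{v,r\}$-subgroup has the form $Q_1\rtimes\langle y\rangle$, where $Q_1$ is a $v$-group mapping onto $Q$ and $|y|=r$.

As $r$ and $s$ are not adjacent, $y$ has no fixed points on $P/\Phi(P)$. By Lemma \ref{l:hh} and coprime action, $[Q_1,y]$ centralizes $P$. So the image of $C_G(P)$ in $G/K$ is a nontrivial normal subgroup, and hence it contains $S$. But then $r$ and $s$ are adjacent. This proves the claim.

At most one member of $\rho\setminus\{s\}$ has level $w'$ less than $n'/2$. By the claim, the others lie in distinct classes of at most four levels. So $t(s,G)\leqslant10$, and $s$ is bounded by \eqref{e:bd}.

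Consequently, $\Gamma(L)$ and $\Gamma(S)$ induce the same graph on the primes exceeding a bounded number $B$. By Lemma \ref{l:t}, there is a bounded $c$ such that
\begin{equation}\label{e:w}
|\alpha w(r)-\alpha'w'(r)|\leqslant c\quad\text{whenever } r>B,\ w(r)\leqslant n/2,\ w'(r)\leqslant n'/2.
\end{equation}
There are finitely many possibilities for $u$. So we may apply \eqref{e:w} to any prime $r>B$ that is chosen in terms of $q$ and $u$ only. Fix a prime $\ell>\max\{B,2c\}$ not dividing $6mkpv$.

\smallskip
\emph{Step 4: $v=p$.}
We use a Kummer-theoretic argument of the kind known from the support problem \cite{CS}. Suppose that $v\neq p$. Let $\zeta_i$ denote a primitive $i$th root of unity, and put $\mathbb E=\mathbb Q(\zeta_{\ell^2},v^{1/\ell})$. The fields
$$\mathbb E(\zeta_{\ell^3}),\qquad\mathbb E(p^{1/\ell}),\qquad\mathbb E(v^{1/\ell^2})$$
are Galois over $\mathbb Q$, and each has degree $1$ or $\ell$ over $\mathbb E$. None of them equals $\mathbb E$. For the first, equality would force $\mathbb E=\mathbb Q(\zeta_{\ell^3})$ by comparison of degrees, although $v$ ramifies in $\mathbb E$. For the other two, note that $p$ is unramified in $\mathbb E$ and $v$ has ramification index $\ell$.

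Since $3/\ell<1$, Chebotarev's theorem gives a prime $r>\max\{B,p,v\}$ that splits completely in $\mathbb E$ and in none of the three fields. The $\ell$-parts of $r-1$, $e(r,p)$ and $e(r,v)$ are then $\ell^2$, $\ell^2$ and $\ell$. So the $\ell$-parts of $w(r)$ and $w'(r)$ are $\ell^2$ and $\ell$. Hence the integer $2\alpha w(r)-2\alpha'w'(r)$ is a nonzero multiple of $\ell$, contrary to \eqref{e:w}.

\smallskip
\emph{Step 5: $S\simeq L$ or $S\simeq L^\circ$.}
For $r\in R_\ell(p)$, the number $\alpha w(r)$ equals $\ell$ if $L$ is linear, $2\ell$ if $L$ is unitary, and $3\ell/2$ otherwise. The same holds for $S$. By \eqref{e:w}, the groups $L$ and $S$ are both linear, or both unitary, or both of types B, C, D.

For $r\in R_{4mk\ell}(p)$, the pair $(\alpha w(r),\alpha'w'(r))$ equals $(4k\ell,4m\ell)$ or $(3k\ell,3m\ell)$. Hence $k=m$, so $u=q$ and $w'=w$. Comparing the greatest levels in $\pi(L)$ and $\pi(S)$, we find that $n'=n$ in type A, and $|n'-n|\leqslant1$ otherwise. This settles type A.

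In the other types, choose an odd $a$ with $n/3+1<a<n/2-2$. Take primes $r_1\in R_a(q)$, $r_2\in R_{2a}(q)$, and $s_j\in R_{2j}(q)$ for $a<j<2a$. All of them exceed $B$. Let $j_i$ be the greatest $j$ such that $s_j$ is adjacent to $r_i$. By Lemma \ref{l:adj},
$$(j_1+a,\,j_2+a)=\begin{cases}(n,n)&\text{in types B and C},\\ (n-1,n)&\text{for }O_{2n}^+(q),\\ (n,n-1)&\text{for }O_{2n}^-(q).\end{cases}$$
The same formula holds for $S$ with $n'$ in place of $n$, and the left side is the same for both groups. The proposition follows.
\end{proof}

We can now prove Theorem \ref{t:1}. Let $n$ be large in terms of $q$. First we show that each of (1)--(4) makes $A$ unrecognizable. If a vertex $s$ is adjacent to all others, then the direct product of $A$ and any elementary abelian $s$-group has prime graph $\Gamma(A)$.

In the other cases, we find $s\in\{2,3,p\}$ and a finite nonzero $L$-module $V$ of characteristic $s$ such that, for every $r$ not adjacent to $s$ in $\Gamma(A)$, the elements of order $r$ have no fixed points in $V$. Such primes $r$ do not divide $|A:L|$, so the induced $A$-module has the same property. The split extensions of the direct powers of this module by $A$ then all have prime graph $\Gamma(A)$. By Lemma \ref{l:aut}, we may replace type B by type C here.

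In case (4), the module is given by Lemma \ref{l:def}(1). In case (3), it is given by Lemma \ref{l:def}(3,4) if $q$ is even or $(m,n)>1$. Suppose that $p$ divides $|A:L|$. If $w(r)=n$ and $p\in H_r$, then $\Out_r=\Out L$, so $r$ is adjacent to $p$ in $\Gamma(A)$. Thus Lemma \ref{l:def}(3) applies again.

Suppose that $L=S_{2n}(q)$, $q$ is odd, and $r=(q^n+1)/2$ is a prime. Then $n$ is even, and $r$ is the only vertex of level $n$. The subgroup $Sp_{2n-2}(q)\times Sp_2(q)$ of $\wL$ shows that $2$ is adjacent to all vertices except $r$. The group $\wL$ has a complex Weil representation of degree $r-1$, whose character is rational on elements of order $r$. So such an element has each primitive $r$th root of unity as an eigenvalue, and no other eigenvalues. We take $s=2$ and let $V$ be a composition factor of the reduction modulo $2$.

In case (2), put $r=(q^n-\varepsilon)/(q-\varepsilon)$. Then $n$ is an odd prime, $d=1$, and $r$ is the only vertex of level $n$. Let $s=2$ if $q$ is odd and $s=3$ if $q$ is even, so that $s$ divides $q^2-1$. The subgroup $SL_{n-2}^\varepsilon(q)\times SL_2(q)$ and a cyclic torus of order $q^{n-1}-1$ show that $s$ is adjacent to all vertices except $r$. The group $L$ has a rational-valued unipotent character of degree $(q^n-q)/(q-\varepsilon)=r-1$, and we reduce it modulo $s$ as before.

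Now suppose that none of (1)--(4) holds and that $L$ is not special. Then $\tau$ is not a prime. In the first row of the table, a prime $\tau$ forces $n$ to be a prime, so $d=1$ and (2) holds. In the last row, $\tau$ is divisible both by a prime of $R^*$ and by $(q+1)/(2,q-1)$. The other two rows are covered by (3) and the definition of special groups.

Let $\Gamma(G)=\Gamma(A)$. Since (1) fails, Proposition \ref{p:id} applies. Let $K$ be the solvable radical of $G$, let $S\in\{L,L^\circ\}$ be the socle of $G/K$, and let $G_0$ be the preimage of $S$ in $G$. Note that $L$ and $L^\circ$ have the same $R^*$ and $\tau$. The primes in $\pi(K)$ are bounded. Each of them has a nonadjacent vertex in $\Gamma(G)$, and every such vertex has level greater than $n/2$. So these vertices lie in $\pi(S)\setminus\pi(K)$.

Assume that $K\neq1$. Let $V$ be a chief factor of $G_0$ inside $K$, and let $s$ be its characteristic. Take a vertex $r$ not adjacent to $s$ and an element $y\in G_0$ of order $r$. By coprime action, $y$ has no fixed points in $V$.

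We claim that $K$ centralizes $V$. If not, let $Y$ be a minimal normal subgroup of $G_0/C_K(V)$ contained in $K/C_K(V)$. It is an elementary abelian $t$-group, and $t\neq s$ because it acts faithfully and completely reducibly on $V$. By Lemma \ref{l:hh}, $y$ centralizes $Y$. So the centralizer of $Y$ in $G_0$ maps onto $S$, and $t$ is adjacent to all primes in $\pi(S)\setminus\pi(K)$. This is a contradiction, and the claim follows.

Thus $V$ is an $S$-module. Suppose that $s\neq p$. Then $r\in R^*$ by Lemma \ref{l:par}. Since $r$ and $s$ are not adjacent, $s$ does not divide $\tau$. This contradicts Lemma \ref{l:cox}.

So $s=p$, and $V$ is $\sigma$-free, where $\sigma$ is the set of vertices not adjacent to $p$ in $\Gamma(A)$. In types A and D, Lemma \ref{l:def}(1) then gives (4). In types B and C, the failure of (3) means that $q$ is odd, $(m,n)=1$, and $p$ does not divide $|A:L|$. Hence $\sigma$ contains all vertices of level $n$, contrary to Lemma \ref{l:def}(1,2,4).

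Therefore $K=1$, and $G$ is almost simple with socle $L$ or $L^\circ$. The isomorphism types of almost simple groups with socle $S$ correspond to the conjugacy classes of subgroups of $\Out S$. So the formula for the number of groups follows from Lemma \ref{l:aut}. This proves the theorem.

\medskip

Corollary \ref{c:2} follows from Proposition \ref{p:id}, Lemma \ref{l:adj}(6), and the equality $|L|=|L^\circ|$. For Corollary \ref{c:1}, we have to show that the set of all vertices not adjacent to $p$ in $\Gamma(L)$ does not satisfy $(*)$. Let $\mu_0,\dots,\mu_{m-1}$ be zero or minuscule weights with $\sum p^j\mu_j$ trivial on $Z$. We find $r$ and $\nu_j$ for which the sum in $(*)$ vanishes.

Let $L=L_n^\varepsilon(q)$. The numbers $(\nu_j,x_r)$ are the sums of $k_j$ distinct coordinates of $x_r$, for some $k_j<n$. If $n$ is odd, take $r\in R_{n-1}(\varepsilon q)$. The coordinates of $x_r$ are $0$ and $(n-1)/2$ pairs of opposite numbers, so every term can be made zero.

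If $n$ is even, $q$ is odd and $(m,n)=1$, take $r\in R_n(\varepsilon p)$. Then $r\in R_n(\varepsilon q)$, and $H_r$ contains $-1$ and $p$. A term with $k_j$ even can be made zero. A term with $k_j$ odd can be made equal to any element of $H_r$. The number of odd $k_j$ is even because $Z$ contains $-1$, so these terms can be cancelled in pairs.

Let $L=O_{2n}^\varepsilon(q)$ and $r\in R_{2n-2}(q)$. The last coordinate of $x_r$ is $0$, so a term coming from the natural module can be made zero. For either half-spin weight $\mu_j$, the numbers $(\nu_j,x_r)$ are the half-sums of the transversals of $\{\pm1\}$ in $H_r$. If $n-1$ has an odd prime divisor $\ell$, then some transversal is a union of cosets of the subgroup of order $\ell$, and its sum is zero.

Finally, let $n-1$ be a power of $2$ and let $qm$ be odd. Then we can take $r\in R_{2n-2}(p)$, so that $p\in H_r$. The set of half-sums is invariant under multiplication by $H_r$. The number of half-spin weights among the $\mu_j$ is even, because $Z$ contains the kernel of order $2$ of the action on $V_0$. So the corresponding terms can be cancelled in pairs, and the corollary follows.

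\end{document}
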